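\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}}

\title{Kolmogorov-Sinai entropy from the series of first return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replace each point of a trajectory by the time it first takes to come back within distance $\epsilon$ of itself. We prove that the entropy rate of this series of integers tends to the Kolmogorov-Sinai (KS) entropy as $\epsilon\to0$, in any dimension and with no assumption of hyperbolicity, mixing or continuity. For expansive systems no limit is needed: at one finite threshold the series determines the trajectory up to boundedly many choices, and gives the KS entropy exactly. For entropy-expansive maps the error is $O(\epsilon)$, and for the tent map we show that $\epsilon$ is its true order. The whole recurrence plot is exact at finite threshold for every ergodic measure of a $C^2$ diffeomorphism that satisfies Pesin's equality. Finally, the formula of Baptista et al., the entropy of the return distribution divided by the shortest return, is proved for surface diffeomorphisms with positive entropy and disproved for coupled linear maps.
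\end{abstract}

\section{Introduction}

A recurrence time says how long a trajectory takes to come back close to a state. Such times are usually recorded in one of two ways. First Poincar\'e returns are the intervals between visits to a fixed region $\B$. The recurrence plot (RP) \cite{EKR} of a trajectory $x_0,x_1,\dots$ is the array with $R_{ij}=1$ if $d(x_i,x_j)<\epsilon$ and $R_{ij}=0$ otherwise. Neither record contains a coordinate, so one may ask how much of the information produced by the system survives in it. That information is measured by the KS entropy $H_{KS}$.

Baptista, Ngamga, Pinto, Brito and Kurths \cite{source} proposed that, for a small region of size $\epsilon$,
\begin{equation}
H_{KS}\approx\frac{H(\rho_\B)}{\tau_{min}(\B)},\qquad
H(\rho_\B)=-\sum_k\rho_\B(k)\log\rho_\B(k).
\label{ratio}
\end{equation}
Here $\rho_\B$ is the distribution of first returns to $\B$, and $\tau_{min}(\B)$ is the shortest return of any point of $\B$. They derived Eq.~(\ref{ratio}) for uniformly hyperbolic systems by replacing $\rho_\B$ with its exponential limit, and tested it numerically on the logistic map, the H\'enon map and two coupled maps. Their error estimate is $1/\tau_{min}$, of order $1/\log(1/\epsilon)$. The entropy of return times remains in use as an estimate of $H_{KS}$ \cite{sales}.

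Behind Eq.~(\ref{ratio}) is the thesis that returns hold as much information as the trajectory. For one small region this cannot be literally true. The entropy per unit time of the visits to $\B$ is at most the entropy of the partition $\{\B,\B^c\}$, which vanishes as $\B$ shrinks.

The rigorous results that we know use richer data, or give other quantities. Ornstein and Weiss \cite{OW} obtain the entropy from repetitions of long words, which requires a symbolic coding. Refs.~\cite{DW,varandas} do so for continuous maps from returns of long orbit segments, that is, from diagonal lines anywhere in the RP, in general with a limit $\epsilon\to0$. Refs.~\cite{hirata,RT} reconstruct a system from its complete RP under separation assumptions. The growth rates of return times to balls are governed by dimensions \cite{saussol} and Lyapunov exponents \cite{STV,OT}. Closest to our approach is a fact about finite alphabets: the gaps between equal letters determine a text up to a renaming of the letters \cite{elias}, and so preserve its entropy rate (see also Ref.~\cite{GW}). This relies on the transitivity of equality. Being $\epsilon$-close is not transitive, and errors accumulate along successive returns.

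Our main result is that one integer per column of the RP, the first return, is nevertheless enough. The entropy rate of this series is a lower bound that always converges to $H_{KS}$ (Theorem~\ref{universal}), and it equals $H_{KS}$ at finite resolution for expansive systems (Theorem~\ref{exact}). We then bound the error for other systems (Theorems~\ref{tail} and \ref{unimodal}) and show when the later returns remove it (Theorem~\ref{plot}). Finally, we prove Eq.~(\ref{ratio}) for surface diffeomorphisms, and show that it fails for the coupled maps of Ref.~\cite{source} at every positive coupling (Theorems~\ref{surface} and \ref{coupled}).

\section{Obtaining the KS entropy from the series of returns}

Let $X$ be a Borel subset of a compact metric space, $F:X\to X$ a Borel map, and $\mu$ an ergodic invariant probability measure. Its entropy $H_{KS}$ may be infinite. An \emph{orbit} is a sequence $(x_i)_{i\in\mathbb Z}$ with $x_{i+1}=F(x_i)$. Orbits carry the stationary law under which $x_0$ has distribution $\mu$. We write $B(x,r)$ for the open ball, and $Q(r)$ for the least number of Borel sets of diameter less than $r$ that partition $X$.

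Define
\begin{equation}
\tau_\epsilon(x)=\inf\{n\ge1:\ d(F^nx,x)<\epsilon\},\qquad t_i=\tau_\epsilon(x_i).
\end{equation}
Thus $t_i$ is the distance from the diagonal of the RP to the next recurrent point in column $i$. We call $\mathbf t=(t_i)_{i\in\mathbb Z}$ the \emph{series of returns}. Its entropy rate is
\begin{equation}
h_\epsilon=\lim_{n\to\infty}\frac1nH(t_0,\dots,t_{n-1}).
\end{equation}
A law on the positive integers with mean $m$ has entropy at most $1+\log m$. Kac's lemma, applied to each of $Q(\epsilon)$ cells, gives $\int\tau_\epsilon\,d\mu\le Q(\epsilon)$. Hence $H(t_0)$ is finite. By the Ornstein-Weiss theorem for countable alphabets \cite{OW}, $h_\epsilon$ can be read from one typical series. It is the limit of $n^{-1}\log W_n$, where $W_n$ is the time at which the word $t_0\dots t_{n-1}$ first reappears.

For a partition $\Pa$ put $\Pa_k^l=\bigvee_{j=k}^lF^{-j}\Pa$, and let $h(\Pa)$ be its entropy rate. For a measurable function $g$, let $h(g)$ be the supremum of $h(\Pa)$ over the finite partitions determined by $g$. Then $h_\epsilon=h(\tau_\epsilon)$. We use the standard properties of entropy \cite{book}. Among them is Pinsker's formula: if $a_i$ is the label of $x_i$ in a finite partition, the joint process $(a_i,t_i)$ has entropy rate
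\begin{equation}
h_\epsilon+\lim_{n\to\infty}\frac1nH(a_0,\dots,a_{n-1}\mid\mathbf t)
=h_\epsilon+H(a_0\mid a_1,a_2,\dots;\mathbf t).
\label{pinsker}
\end{equation}

\begin{theorem}\label{universal}
For every such system, $h_\epsilon\le H_{KS}$ and $\lim_{\epsilon\to0}h_\epsilon=H_{KS}$.
\end{theorem}

The inequality holds by the definition of $H_{KS}$. The limit follows by taking $\pi$ to be the identity in the next lemma.

\begin{lemma}\label{fano}
Let $\pi$ be a Borel map from $X$ to a separable metric space $(Y,d_Y)$, and let $\theta_\delta(x)=\inf\{n\ge1:d_Y(\pi F^nx,\pi x)<\delta\}$. Then $\liminf_{\delta\to0}h(\theta_\delta)\ge h(\pi)$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, $\theta_\delta$ is finite almost everywhere. Partition $Y$ into $s$ cells whose boundaries have zero probability, and let $a_i\in\{1,\dots,s\}$ be the cell of $\pi(x_i)$. An increasing sequence of such partitions generates the Borel sets of $Y$, so it suffices to bound $h(a_0)$.

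Put $\vartheta_i=\min(\theta_\delta(x_i),L)$. Let $e_i=0$ if $a_i=a_{i+\vartheta_i}$, and $e_i=a_i$ otherwise. Working backward in time, we recover $a_{n-1},\dots,a_0$ from $a_n,\dots,a_{n+L-1}$ and the pairs $(\vartheta_i,e_i)$, $0\le i<n$. Hence
\[
H(a_0,\dots,a_{n-1})\le H(\vartheta_0,\dots,\vartheta_{n-1})+nH(e_0)+L\log s,
\]
and so $h(a_0)\le h(\theta_\delta)+H(e_0)$. If $e_0\ne0$, then either $\theta_\delta(x_0)>L$ or $\pi(x_0)$ lies within $\delta$ of another cell. The probability of this tends to zero when $L\to\infty$ and then $\delta\to0$. So does $H(e_0)$, since $e_0$ takes at most $s+1$ values.
\end{proof}

To work at a fixed threshold we follow chains of returns. Put $p(i)=i+t_i$, allowing the value $\infty$, and call the passage from $i$ to a finite $p(i)$ a \emph{step}. Let
\[
O_m=\{i\le m:\ p(i)>m\}
\]
be the set of times still waiting for their return at time $m$. If $i<i'$ belong to $O_m$, then $i<i'<p(i)$, so $d(x_i,x_{i'})\ge\epsilon$. Therefore
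\begin{equation}
|O_m|\le Q(\epsilon).
\label{open}
\end{equation}
Also, if two orbits have the same returns and $j$ is reached from $i$ in $k$ steps, the triangle inequality gives
\begin{equation}
d(x_i,y_i)\le d(x_j,y_j)+2k\epsilon.
\label{drift}
\end{equation}

We call $F$ \emph{expansive with constants} $(c,N)$ if any two orbits satisfy the following.
\begin{itemize}
\item[(E1)] If $d(x_i,y_i)\le c$ for all $i\in\mathbb Z$, the orbits are equal.
\item[(E2)] If $d(x_i,y_i)\le c$ for $|i|<N$, then $d(x_0,y_0)\le c/2$.
\end{itemize}
For a continuous map of a compact space, (E1) implies (E2) for some $N$, by compactness. So hyperbolic sets and expanding maps of any dimension qualify, as do all subshifts. Condition (E2) will cancel the drift in Eq.~(\ref{drift}).

\begin{theorem}\label{exact}
Let $F$ be expansive with constants $(c,N)$, and let $\epsilon\le c/(4N)$. Then at most
\[
K=Q(c/2)^{\,Q(\epsilon)+N-1}
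\]
orbits have any given series of returns. For every ergodic $\mu$,
\begin{equation}
H_{KS}=h_\epsilon.
\label{main}
\end{equation}
\end{theorem}

\begin{proof}
Fix a series that occurs and an integer $m$. Put $J_m=O_m\cup\{m+1,\dots,m+N-1\}$. Suppose that two orbits with this series satisfy $d(x_j,y_j)\le c/2$ for all $j\in J_m$. We claim that
\begin{equation}
d(x_i,y_i)\le c\quad\text{for all } i<m+N.
\label{claim}
\end{equation}
This holds for $m<i<m+N$ by assumption. Let $i\le m$, and assume the bound at all times strictly between $i$ and $m+N$. Take steps from $i$ until $O_m$ is reached or $N$ steps have been made. Call the last time $j$, so that $j\le m$.

If $j\in O_m$, then $d(x_j,y_j)\le c/2$ by assumption. Otherwise $j\ge i+N$. All times $l$ with $|l-j|<N$ then lie strictly between $i$ and $m+N$, and (E2) again gives $d(x_j,y_j)\le c/2$. By Eq.~(\ref{drift}), $d(x_i,y_i)\le c/2+2N\epsilon\le c$. Downward induction proves Eq.~(\ref{claim}).

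Now suppose that $K+1$ distinct orbits share the series. By (E1) we can choose $m$ so large that any two of them are more than $c$ apart at some time before $m$. Partition $X$ into $Q(c/2)$ cells of diameter less than $c/2$. By Eq.~(\ref{open}), $|J_m|\le Q(\epsilon)+N-1$. So two of the orbits visit the same cells at all times in $J_m$, contradicting Eq.~(\ref{claim}).

It follows that $H(a_0,\dots,a_{n-1}\mid\mathbf t)\le\log K$ for the labels of any finite partition and every $n$. Equation~(\ref{pinsker}) gives $h(a_0)\le h_\epsilon$, and Eq.~(\ref{main}) follows.
\end{proof}

The returns thus miss at most $\log K$ units of information about the whole infinite trajectory. Some ambiguity is unavoidable, since an isometry that commutes with $F$ changes no return time.

\section{Estimation of the error in $h_\epsilon$}

Let $F$ be a continuous map of a compact space. Its tail entropy at scale $c$, written $h^*(c)$, is the supremum over $x$ of the topological entropy of the set $\{y:d(F^nx,F^ny)\le c\text{ for all }n\ge0\}$ \cite{bowen}.

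\begin{theorem}\label{tail}
For such a map, every ergodic $\mu$ and all $c,\epsilon>0$,
\begin{equation}
0\le H_{KS}-h_\epsilon\le h^*(c)+\frac{4\epsilon}{c}\log Q(c/2).
\label{error}
\end{equation}
\end{theorem}

\begin{proof}
An $(n,c)$-ball is the set of points that stay within $c$ of a given trajectory at times $0,\dots,n-1$. Assume $h^*(c)<\infty$ and fix $\beta>0$. By the Shannon-McMillan theorem, for large $n$ some collection of at most $e^{n(h_\epsilon+\beta)}$ words $t_0\dots t_{n-1}$ has total probability above $1/2$.

Fix one of these words and put $k=\lfloor c/(4\epsilon)\rfloor+1$. The depth of a time $0\le i<n$ is the number of steps from $i$ to $O_{n-1}$. Some residue class of depths modulo $k$ contains at most $n/k$ times. Mark those times and the times of depth zero. Every time reaches a marked one in at most $k-1$ steps.

Take two points with the given word that, at the marked times, visit the same cells of a partition into $Q(c/2)$ sets of diameter less than $c/2$. By Eq.~(\ref{drift}) they stay within $c/2+2(k-1)\epsilon\le c$ at times $0,\dots,n-1$. Hence a set of measure above $1/2$ is covered by at most
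\[
e^{n(h_\epsilon+\beta)}\,Q(c/2)^{\,n/k+Q(\epsilon)}
\]
$(n,c)$-balls.

For every $\eta>0$ there is a constant $C$ such that each $(n,c)$-ball is covered by $Ce^{n(h^*(c)+\beta)}$ $(n,\eta)$-balls \cite[Proposition 2.2]{bowen}. By Katok's formula \cite{katok}, $H_{KS}$ is the limit as $\eta\to0$ of the exponential growth rate of the least number of $(n,\eta)$-balls covering measure $1/2$. So $H_{KS}\le h_\epsilon+h^*(c)+k^{-1}\log Q(c/2)+2\beta$. Finally, $k^{-1}<4\epsilon/c$ and $\beta$ is arbitrary.
\end{proof}

If $h^*(c)=0$ for some $c$, the map is called entropy-expansive. The error is then $O(\epsilon)$, with a constant independent of $\mu$. This covers all toral automorphisms \cite{bowen} and all diffeomorphisms $C^1$-away from homoclinic tangencies \cite{LVY}. For $C^\infty$ maps of compact manifolds $h^*(c)\to0$ \cite{buzzi}, so the convergence in Theorem~\ref{universal} is uniform in $\mu$.

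A fold can cause a real loss, because two nearby points with the same image may have the same returns.

\begin{theorem}\label{unimodal}
Let $F:[0,1]\to[0,1]$ be continuous and strictly increasing on $[0,1/2]$, with $F(x)=F(1-x)$. For every ergodic $\mu$,
\begin{equation}
H_{KS}-h_\epsilon\le\mu\{x:|x-1/2|<\epsilon\}\,\log2.
\label{fold}
\end{equation}
For the tent map $F(x)=1-|1-2x|$ with Lebesgue measure, the order $\epsilon$ of this bound is optimal. For each $\epsilon\le1/4$ there is $r\in[\epsilon,2\epsilon]$ with $H_{KS}-h_r\ge\epsilon\log2/8000$.
\end{theorem}

\begin{proof}
An atomic $\mu$ has zero entropy, so assume there are no atoms. Let $s_i=0$ if $x_i\le1/2$ and $s_i=1$ otherwise. The points with a given itinerary form an interval, and only countably many of these intervals are nondegenerate. If one had positive measure, an iterate of $F$ would map it monotonically into itself. Almost all its points would then be periodic, and $\mu$ would be atomic. So $s_1,s_2,\dots$ determine $x_1$ almost surely, and Eq.~(\ref{pinsker}) gives
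\begin{equation}
H_{KS}-h_\epsilon=H(s_0\mid x_1,\mathbf t).
\label{loss}
\end{equation}
From $x_1$ and $t_0$ we know $x_{t_0}$ and the pair $\{x_0,1-x_0\}$. If $|x_0-1/2|\ge\epsilon$, only one member of the pair is closer than $\epsilon$ to $x_{t_0}$, so $s_0$ is known. This proves Eq.~(\ref{fold}).

For the tent map, the $s_i$ are fair coin tosses and $x_i=g_{s_i}(x_{i+1})$, where $g_0(u)=u/2$ and $g_1(u)=1-u/2$. Let $(x'_i)$ be the orbit obtained by changing $s_0$ alone. Conditioning in Eq.~(\ref{loss}) on all $s_i$ with $i\ne0$ gives
\begin{equation}
H_{KS}-h_r\ge\mathrm{Prob}\{\tau_r(x_i)=\tau_r(x'_i)\text{ for all }i\}\,\log2.
\label{flip}
\end{equation}
Choose $\delta=2^{-m}$ with $\epsilon/4000<\delta\le\epsilon/2000$. Condition on the event $E=\{x_1\ge1-\delta\}$, which has probability $\delta$ and depends only on $s_1,\dots,s_m$. On $E$ we have $|x'_{-k}-x_{-k}|\le2^{-k}\delta$ for $k\ge0$, while $x'_i=x_i$ for $i>0$.

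Suppose $r\in[\epsilon,2\epsilon]$ and $\tau_r(x_i)\ne\tau_r(x'_i)$. Let $j-i$ be the smaller of these two returns. Then $r$ lies between $|x_i-x_j|$ and $|x'_i-x'_j|$, and
\begin{equation}
i\le0,\qquad i<j\le i+\tau_\epsilon(x_i),\qquad |x_i-x_j|\le3\epsilon.
\label{pairs}
\end{equation}
Among all pairs satisfying Eq.~(\ref{pairs}), let $u_k$ count those with $j=-k$, and let $v_k$ count those with $i=-k$ and $j>0$. The thresholds $r\in[\epsilon,2\epsilon]$ at which the two series differ then form a set of length at most
\begin{equation}
\sum_{k\ge0}2^{1-k}\delta\,(u_k+v_k).
\label{length}
\end{equation}
The points $x_i$ counted by $u_k$ are at least $\epsilon$ apart, as in Eq.~(\ref{open}), and lie in an interval of length $6\epsilon$. So $u_k\le7$.

To bound $v_k$, fix all $s_i$ with $i\le m$ and put $z=g_{s_{-k}}\circ\dots\circ g_{s_{-1}}(1/2)$. Then $z\ge2^{-k-1}$ and $|x_{-k}-z|\le\delta/2$. Let $I$ and $J$ be the sets of points of $[0,1]$ within $\epsilon/2$ and $4\epsilon$ of $z$, respectively. A time $j$ counted by $v_k$ has $x_j\in J$, and $x_l\notin I$ for $0<l<j$.

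Consider first $j\le m$. On $E$, each of $x_3,\dots,x_m$ is twice its predecessor. If $z\ge12\epsilon$, then $J\subset[2z/3,4z/3]$ contains at most three of $x_1,\dots,x_m$. Otherwise $2^{-k-1}<48000\cdot2^{-m}$, so $m\le k+16$. In both cases these times contribute at most $k+16$.

After time $m$ the orbit has its stationary law. Read backward from a point $y$, a stationary orbit applies $g_0$ and $g_1$ at random. Let $S\ge1$ be the first time this backward chain is in $I$. The set $I$ contains a closed dyadic interval of length $2^{-L}\ge\epsilon/8$, which is entered whenever a certain word of $L$ tosses appears. The mean waiting time for any such word is less than $2^{L+1}$ \cite{li}, so $\mathbb E_yS\le16/\epsilon$. The times $j>m$ therefore contribute on average at most
\[
\sum_{n\ge0}\int_J\mathrm{Prob}_y(S>n)\,dy=\int_J\mathbb E_yS\,dy\le128.
\]

Given $E$, the mean of Eq.~(\ref{length}) is thus at most $\delta\sum_k2^{1-k}(151+k)=608\,\delta<\epsilon/2$. By Fubini's theorem there is $r\in[\epsilon,2\epsilon]$ at which the two series agree with conditional probability at least $1/2$. The probability in Eq.~(\ref{flip}) is then at least $\delta/2>\epsilon/8000$.
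\end{proof}

\section{Removing the error with the whole recurrence plot}

Let $h^{RP}_\epsilon$ be the increasing limit, as $k\to\infty$, of the entropy rates of the series of vectors $(R_{i,i+1},\dots,R_{i,i+k})$. It is the entropy of the factor generated by the RP, so $h_\epsilon\le h^{RP}_\epsilon\le H_{KS}$. Call $\epsilon$ \emph{admissible} if $(\mu\times\mu)\{d(x,y)=\epsilon\}=0$. This excludes at most countably many thresholds.

\begin{theorem}\label{plot}
In each of the following cases there is $\epsilon_0>0$ such that $h^{RP}_\epsilon=H_{KS}$ for every admissible $\epsilon<\epsilon_0$.
\begin{itemize}
\item[(a)] $X$ is an interval, and the support of $\mu$ is a finite union of nondegenerate intervals.
\item[(b)] $F$ is a $C^2$ diffeomorphism of a closed Riemannian manifold, and $H_{KS}$ equals the sum of the positive Lyapunov exponents of $\mu$. Zero exponents are allowed.
\end{itemize}
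\end{theorem}

\begin{proof}
Let $\pi(x)\in L^1(\mu)$ be the indicator function of $B(x,\epsilon)$. Almost every orbit is equidistributed, and the spheres of radius $\epsilon$ around its points have measure zero. Hence
\[
\lim_{n\to\infty}\frac1n\sum_{l=0}^{n-1}|R_{il}-R_{jl}|=\|\pi(x_i)-\pi(x_j)\|_1.
\]
The idea of comparing columns to obtain a distance comes from RP reconstruction \cite{hirata}. It shows that the RP determines the times $\theta_\delta$ of Lemma~\ref{fano}, so $h^{RP}_\epsilon\ge h(\pi)$. It remains to prove $h(\pi)=H_{KS}$.

(a) Take $\epsilon_0$ smaller than every gap of the support and than half the length of every component. Let $x<y$ be in the support. If $y-x>\epsilon$, a neighborhood of $y$ lies in only one of the two balls. Otherwise $x$ and $y$ are in the same component, whose interior meets $(x-\epsilon,y-\epsilon)$ or $(x+\epsilon,y+\epsilon)$. In both cases $\pi(x)\ne\pi(y)$. Being injective on the support, $\pi$ generates all measurable sets modulo null sets.

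(b) We may assume $H_{KS}>0$. We use two results of Ledrappier and Young \cite[Theorem A, Corollaries 5.3 and 6.1.4]{LY}. First, the conditional measures on the unstable manifolds $W^u$ have positive densities. So for almost every $x$ the support of $\mu$ contains a neighborhood of $x$ in $W^u(x)$. Second, there is a measurable partition $\xi$ with $\xi(x)\subset W^u(x)$, refined by $F^{-1}\xi$, such that $H(F^{-1}\xi\mid\xi)=H_{KS}$.

By the first result there are $r>0$ and a set $\Lambda$ of positive measure with the following property. For $x\in\Lambda$, the support contains a disc $V_x\subset W^u(x)$ through $x$ which, in normal coordinates at $x$, is the graph of a $\frac1{10}$-Lipschitz map over the ball of radius $r$ in $T_xW^u(x)$. Decrease $r$ so that $2r$ is below the injectivity radius and the exponential maps are $2$-Lipschitz on balls of radius $2r$. Put $\epsilon_0=r/2$.

Let $x\in\Lambda$, and let $y\in V_x$ have $0<|y|<\epsilon$ in these coordinates. Over the ray through the projection of $y$, choose $z\in V_x$ with $|z|=\epsilon+|y|/2$. The angle between $y$ and $z$ is at most $1/5$. Passing through the point $|y|z/|z|$ on the radial geodesic to $z$, we get
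\[
d(y,z)\le\tfrac25|y|+\epsilon-\tfrac12|y|<\epsilon<d(x,z).
\]
Since $z$ is in the support, $\pi(x)\ne\pi(y)$.

Almost every backward orbit visits $\Lambda$ infinitely often, and distances along $W^u$ tend to zero in backward time. So for almost every $x$ and every other point $y\in\xi(x)$, we have $\pi(F^{-n}x)\ne\pi(F^{-n}y)$ for some $n\ge0$. Thus $\xi$ and the maps $\pi\circ F^{-n}$ together generate all measurable sets modulo null sets.

Choose increasing finite partitions that generate the $\sigma$-algebra of these maps, each determined by finitely many of them. Each such partition $\Pa$ has $h(\Pa)\le h(\pi)$. The chain rule gives
\[
nH_{KS}=H(F^{-n}\xi\mid\xi)\le H(\Pa_0^{n-1})+nH(F^{-1}\xi\mid\xi\vee\Pa).
\]
Hence $H_{KS}\le h(\pi)+H(F^{-1}\xi\mid\xi\vee\Pa)$. The last term is finite, and tends to zero along the sequence of partitions by martingale convergence.
\end{proof}

\section{The two formulas in maps}

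We now consider the three examples of Ref.~\cite{source}.

For the logistic map, Eq.~(\ref{fold}) holds at every parameter. For $F(x)=4x(1-x)$ with its natural measure it reads $H_{KS}-h_\epsilon\le\frac{2\log2}{\pi}\arcsin2\epsilon$, for $\epsilon\le1/2$. Whenever a logistic map has an absolutely continuous invariant probability, its support is a finite union of intervals \cite{MS}, and Theorem~\ref{plot}(a) applies.

The H\'enon map can be changed outside a large disc into a smooth diffeomorphism of the sphere. So Theorem~\ref{tail} applies to it, and Theorem~\ref{plot}(b) applies to its SRB measures \cite{BY}. Here Eq.~(\ref{ratio}) is also correct.

\begin{theorem}\label{surface}
Let $F$ be a $C^2$ diffeomorphism of a closed surface, and let $\mu$ be ergodic with $H_{KS}>0$. For almost every $x$, with $\B=B(x,\epsilon)$,
\[
\lim_{\epsilon\to0}H(\rho_\B)/\tau_{min}(\B)=H_{KS}.
\]
\end{theorem}

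\begin{proof}
Write $h=H_{KS}$. By Ruelle's inequality the exponents satisfy $\lambda_u>0>\lambda_s$. Put $\kappa=1/\lambda_u-1/\lambda_s$. Almost everywhere,
\begin{equation}
\frac{\tau_{min}(\B)}{\log(1/\epsilon)}\to\kappa,\qquad
\frac{\log\mu(\B)}{\log\epsilon}\to h\kappa,\qquad
\liminf_{\epsilon\to0}\frac{\log\tau_\epsilon(x)}{\log(1/\epsilon)}>0,
\label{known}
\end{equation}
by Refs.~\cite{STV,OT}, \cite{young} and \cite[Section 3]{saussol}, respectively. Kac's lemma gives $H(\rho_\B)\le1-\log\mu(\B)$, which is the required upper bound. For the lower bound we show that $\rho_\B$ is spread out. We use conditional probabilities of words, as Kontoyiannis \cite{konto} did for symbolic return times.

There are a countable partition $\Pa$ of finite entropy and $\chi>0$ with the following properties \cite[Section 4]{BPS}. Its entropy rate is $h$. For almost every $y$, the cell $A_n(y)$ of $\Pa_{-n}^n$ lies in $B(y,e^{-\chi n})$ for large $n$ and has measure $e^{-2nh+o(n)}$. Minus the logarithm of its conditional probability given $\Pa_{n+1}^\infty$ is the Birkhoff sum, over $|j|\le n$, of the information of $\Pa$ given $\Pa_1^\infty$. So this conditional probability is also $e^{-2nh+o(n)}$.

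Fix $\eta>0$. Let $G$ be the set of $y$ such that, for all $n\ge n_0$,
\begin{align*}
&A_n(y)\subset B(y,e^{-\chi n}), && \mu(A_n(y))\ge e^{-2n(h+\eta)},\\
&\tau_{2e^{-\chi(n-1)}}(y)>2n, && \mu(A_n(y)\mid\Pa_{n+1}^\infty)(y)\le e^{-2n(h-\eta)}.
\end{align*}
Then $\mu(G)\to1$ as $n_0\to\infty$. Let $x$ be a density point of $G$ satisfying Eq.~(\ref{known}). Take $\epsilon$ small and $n=\lceil\chi^{-1}\log(1/\epsilon)\rceil$.

Let $U$ be the union of the cells of $\Pa_{-n}^n$ that meet $G\cap\B$. Then $U\subset B(x,2\epsilon)$, and $U$ has at most $\mu(U)e^{2n(h+\eta)}$ cells. For $k>2n$ the set $F^{-k}U$ is $\Pa_{n+1}^\infty$-measurable. So each cell $A$ satisfies $\mu(A\cap G\cap F^{-k}U)\le e^{-2n(h-\eta)}\mu(U)$. Summing over the cells of $U$,
\begin{equation}
\mu\big(G\cap\B\cap F^{-k}(G\cap\B)\big)\le e^{4n\eta}\mu(B(x,2\epsilon))^2.
\label{spread}
\end{equation}
For $1\le k\le2n$ the left side is zero, by the condition on returns in the definition of $G$.

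Let $\B'$ consist of the points of $G\cap\B$ whose first return to $\B$ lands in $G$. The first return map preserves $\mu$ on $\B$, so $\mu(\B\setminus\B')\le2\mu(\B\setminus G)=o(\mu(\B))$. By Eqs.~(\ref{known}) and (\ref{spread}), each value of the return time has conditional probability at most $\epsilon^{h\kappa-4\eta/\chi+o(1)}$ given $\B'$. Concavity of entropy then gives
\[
H(\rho_\B)\ge(h\kappa-4\eta/\chi-o(1))\log(1/\epsilon).
\]
Let $n_0\to\infty$ and then $\eta\to0$, and divide by $\tau_{min}(\B)$.
\end{proof}

The last example is the pair of coupled maps on $[0,1)^2$, which we give the maximum norm:
\[
F(v)=Mv \bmod 1,\qquad
M=\begin{pmatrix}2+2\sigma&-2\sigma\\-2\sigma&2+2\sigma\end{pmatrix},\qquad\sigma>0.
\]
It has ergodic absolutely continuous measures \cite{tsujii}. When $2\sigma$ is an integer, Lebesgue measure is one. That the shortest return can be governed by the smallest exponent was already observed in Ref.~\cite{STV}.

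\begin{theorem}\label{coupled}
For the coupled maps, $h_\epsilon=H_{KS}$ for every ergodic $\mu$ and every $\epsilon<1/(24+32\sigma)$. If $\mu$ is also absolutely continuous, the boxes $\B$ of side $\epsilon$ centered at almost any point satisfy
\[
\limsup_{\epsilon\to0}\frac{H(\rho_\B)}{\tau_{min}(\B)}\le\log4<\log(4+8\sigma)\le H_{KS}.
\]
\end{theorem}

\begin{proof}
We have $\|M\|=2+4\sigma$, $\|M^{-1}\|=1/2$ and $\det M=4+8\sigma$. Let $c<1/(3+4\sigma)$, and suppose $|v-w|\le c$ and $|Fv-Fw|\le c$. The integer vector $Fv-Fw-M(v-w)$ has norm less than one, so it vanishes. Hence $|v-w|\le|Fv-Fw|/2$. This gives (E1) and (E2) with $N=2$, and Theorem~\ref{exact} proves the first assertion.

Let $\Pa$ be a finite partition with cells of diameter at most $c$. By the same identity, $F^n$ is affine with linear part $M^n$ on each cell of $\Pa_0^n$. Such a cell therefore has area at most $(4+8\sigma)^{-n}$. By martingale convergence, the ratio of measure to area stays bounded along the cells of almost every point. The Shannon-McMillan-Breiman theorem gives $H_{KS}\ge\log(4+8\sigma)$.

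For every $\sigma$, the sum of the two coordinates is doubled modulo one at each iteration. Let $u$ be this sum at the center of $\B$. A return at time $k$ forces
\[
\mathrm{dist}\big((2^k-1)u,\mathbb Z\big)\le(2^k+1)\epsilon.
\]
By the Borel-Cantelli lemma, for almost every $u$ there is $\gamma>0$ such that the left side is at least $\gamma/k^2$ for all $k$. So $\tau_{min}(\B)\ge(1-o(1))\log_2(1/\epsilon)$. On the other hand, Kac's lemma and Lebesgue differentiation give $H(\rho_\B)\le2\log(1/\epsilon)+O(1)$.
\end{proof}

\section{Conclusions}

The series of first returns gives the KS entropy of any ergodic system as the threshold tends to zero. For expansive systems it does so at a finite threshold, and it retains the trajectory up to a bounded ambiguity. This is a precise form of the thesis of Ref.~\cite{source}. Equation~(\ref{ratio}) is valid for surface diffeomorphisms with positive entropy, but it can miss the entropy by an arbitrarily large amount once there are two different positive exponents.

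The generality has a cost: $h_\epsilon$ uses the joint law of consecutive returns, whereas Eq.~(\ref{ratio}) uses one histogram. Our bounds control the error due to the threshold. We have not estimated how long a series must be to compute $h_\epsilon$ to a given accuracy.

\end{document}
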